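\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\hm}{\widehat\mu^N}
\newcommand{\tm}{\widetilde\mu^N}
\newcommand{\WN}{\mathcal W_N}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Optimal sample size for empirical measures]
{The optimal sample size in concentration inequalities for empirical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
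\keywords{Transport inequalities, Sanov theorem, optimal matching}

\begin{abstract}
Let a probability measure on $\R^d$ satisfy a transportation inequality $T_p$.
For every $d\ge1$ and $p\ge1$ we determine, up to a constant factor, the sample
size which guarantees that its empirical measure concentrates at the Gaussian
rate in the distance $W_p$. This answers a question of Bolley, Guillin and
Villani. We also show that the logarithm in the moment bound of Fournier and
Guillin can be deleted in every critical dimension $d=2p\ge3$. The proofs rely on
regularized Kantorovich potentials, Sobolev inequalities and examples borrowed
from homogenization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Whoever replaces a probability measure $\mu$ on $\R^d$ by a cloud of $N$
independent particles $X^1,\dots,X^N$ with law $\mu$ has to decide how large $N$
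should be. A natural requirement is that the empirical measure
\[ \hm:=\frac1N\sum_{i=1}^N\delta_{X^i} \]
lie within distance $\eps$ of $\mu$, outside an event whose probability is as small
as large deviation theory predicts. If $\mu$ satisfies the transportation inequality
$T_p(\lambda)$, this requirement takes the form
\begin{equation}\label{goal}
\pp\bigl[W_p(\hm,\mu)>\eps\bigr]\le e^{-\frac{\lambda'}2N\eps^2},
\end{equation}
with $\lambda'<\lambda$ arbitrarily close to $\lambda$.

Bolley, Guillin and Villani \cite[Theorem 1.1]{BGV} proved \eqref{goal} for
$1\le p<2$ and $N\ge N_0\max(\eps^{-(d'+2)},1)$, where $d'>d$ is arbitrary. For $p=2$
they lost a factor $3-2\sqrt2$ in the exponential, and for $p>2$ they stated a weaker
estimate. They asked whether $d+2$ is the right exponent \cite[Remark 1.4]{BGV}.

Part of the answer is known. For $p\le2$, tensorization shows that $W_p(\hm,\mu)$
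concentrates around its mean with no loss in the constant; see Gozlan and L\'eonard
\cite{GL} and Boissard \cite{Boi}. The mean was estimated under moment assumptions by
Dereich, Scheutzow and Schottstedt \cite{DSS}, Boissard and Le Gouic \cite{BLG}, and
Fournier and Guillin \cite{FG}. Together, these results give \eqref{goal} for $p\le2$ and
$N\ge N_0\,\eps^{-\max(d,2p)}$, with a logarithmic loss if $d=2p$. Junn\'e \cite{Jun}
recently carried out this argument on curved spaces when $d>2p$, and extended the
exponent $d'+2$ to them in the remaining range.

This settles the problem when $p\le 2$ and $d>2p$. For $d<2p$ the moment bounds are
attained by measures with disconnected support. Such measures do not satisfy $T_p$ if
$p>1$, so there may be room for improvement. For $d=2p$, Fournier and Guillin asked
whether their factor $\log N$ could be lowered to $\sqrt{\log N}$; it is still present
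in the recent works \cite{DFM,KW}. For $p>2$ the tensorization argument no longer gives
the Gaussian rate.

We shall solve the problem for all $d$ and $p$. For instance, if $1<p\le2$ and $d\ge2$,
the optimal condition for \eqref{goal} is
\[ N\ge N_0\,\eps^{-\max(d,\;d+2-d/p)}. \]
In the quadratic case, the sample sizes compare as follows for small $\eps$.
\[
\begin{array}{l|cccc}
 p=2& d=2&d=3&d=4&d\ge5\\ \hline
\text{from \cite{FG} and \cite{GL}}&\eps^{-4}&\eps^{-4}&\eps^{-4}\log^2(1/\eps)&\eps^{-d}\\
\text{optimal}&\eps^{-3}&\eps^{-7/2}&\eps^{-4}&\eps^{-d}
\end{array}
\]
Precise statements are given in Section~\ref{secmain}. The other sections contain the
proofs, except for an inequality on orthonormal families which is proved in the Appendix.

\section{Tools and main results}\label{secmain}

\subsection{Wasserstein distances}

For $p\ge1$, $W_p(\nu,\mu)^p$ is the infimum of $\iint|x-y|^p\,d\pi$ over all couplings
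$\pi$ of $\nu$ and $\mu$. The measure $\mu$ satisfies the {\bf transportation inequality}
$T_p(\lambda)$ if
\[ W_p(\nu,\mu)\le\sqrt{\frac2\lambda H(\nu|\mu)} \]
for all probability measures $\nu$, where $H$ is the relative entropy. A dilation of ratio
$t$ turns $\lambda$ into $\lambda/t^2$. Since $T_p(1)$ implies $T_1(1)$, which implies
Gaussian tails for Lipschitz functions \cite{BG}, a centered measure satisfying $T_p(1)$
obeys
\begin{equation}\label{mom}
M_q(\mu):=\int|x|^q\,d\mu\le C(d,q)\qquad(q\ge1).
\end{equation}

We write
\[ \WN:=W_p(\hm,\mu),\qquad e_N:=(\ee\,\WN^p)^{1/p},\qquad p':=\frac p{p-1}. \]
The norm of $L^q(\mu)$ is $\|\cdot\|_q$, balls are open, and $\PP(E)$ is the set of
probability measures on $E$. Unless otherwise stated, $C$ and $c$ are positive constants
depending only on $d$ and $p$, and $\asymp$ means equality up to such constants.

\subsection{Known estimates}

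We shall use the following results.

\smallskip
{\bf Moment bounds.} If $d\ne2p$ and $q>2p$, then by \cite[Theorem 1]{FG}
\begin{equation}\label{FG}
\ee\,\WN^p\le C(d,p,q)\,M_q(\mu)^{p/q}\,N^{-\min(1/2,\,p/d)}.
\end{equation}
For every $\mu\in\PP([0,1]^2)$ one has (see \cite{BL21})
\begin{equation}\label{AKT}
\ee\,W_1(\hm,\mu)\le C\sqrt{\log(2N)/N},
\end{equation}
and this order is attained by the uniform measure \cite{AKT}.

\smallskip
{\bf Concentration around the mean.} Let $p\le2$ and let $\mu$ satisfy $T_p(\lambda)$.
By tensorization \cite{GL}, $\mu^{\otimes N}$ satisfies $T_1(N\lambda)$ for the distance
$(\frac1N\sum|x_i-y_i|^p)^{1/p}$. As $\WN$ is $1$-Lipschitz for this distance,
\cite{BG} gives
\begin{equation}\label{tens}
\pp[\WN>\ee\,\WN+t]\le e^{-\lambda Nt^2/2}\qquad(t\ge0).
\end{equation}

{\bf Empirical processes.} If $\mu$ has compact support $E$ and $f$ is continuous on $E$,
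Sanov's bound for compact convex sets \cite[Section 2.1, Step 2]{BGV} reads
\begin{equation}\label{sanov}
\pp\Bigl[\int f\,d\hm\ge t\Bigr]\le
\exp\Bigl(-N\inf\Bigl\{H(\nu|\mu);\ \nu\in\PP(E),\ \int f\,d\nu\ge t\Bigr\}\Bigr).
\end{equation}
For bounded $f$ and $q\ge1$, Bernstein's inequality yields
\begin{equation}\label{bern}
\Bigl(\ee\Bigl|\int f\,d(\hm-\mu)\Bigr|^q\Bigr)^{1/q}
\le C(q)\Bigl(\frac{\|f\|_2}{\sqrt N}+\frac{\|f\|_\infty}N\Bigr).
\end{equation}
Finally, let $Z$ be the supremum of $\int f\,d\hm$ over a family of continuous functions on
$E$ with $\int f\,d\mu=0$, $\|f\|_2\le\sigma$ and $|f|\le b$. Talagrand's inequality, in
the form given by Bousquet \cite{Bou}, implies
\begin{equation}\label{tal}
\pp\bigl[Z>2\,\ee Z+C\sigma\sqrt{t/N}+Cbt/N\bigr]\le e^{-t}\qquad(t>0).
\end{equation}

\subsection{Sanov-type theorems}

Let $D:=2p/(p-2)$ if $p>2$, and $D:=+\infty$ if $p\le2$. Define
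\[
\kappa:=\begin{cases}
2&\text{if }d=1,\\
\max\bigl(d,\ d+2-\frac dp\bigr)&\text{if }d\ge2\text{ and }p\le2,\\
\max\bigl(d,\ \frac{d+2p}{p-d/D}\bigr)&\text{if }2\le d\le D\text{ and }p>2,\\
D&\text{if }d\ge D
\end{cases}
\]
(the last two formulas agree if $d=D$), and
\[
r_N:=\begin{cases}
N^{-1/2}(\log2N)^{1/\max(2,p)}&\text{if $d=1$ and $p>1$, or if $d=2$ and $p=1$},\\
N^{-1/\kappa}&\text{otherwise}.
\end{cases}
\]
One always has $2\le\kappa<d+2$.

\begin{theorem}\label{thmmain}
Let $d\ge1$, $p\ge1$, and let $\mu\in\PP(\R^d)$ satisfy $T_p(\lambda)$. Then
$e_N\le Cr_N/\sqrt\lambda$ for all $N\ge1$. Moreover, for each $\lambda'<\lambda$ there is
a constant $K$, depending only on $d$, $p$ and $\lambda'/\lambda$, such that
\[
\eps\ge\frac{K\,r_N}{\sqrt\lambda}\quad\Longrightarrow\quad
\pp\bigl[W_p(\hm,\mu)>\eps\bigr]\le e^{-\frac{\lambda'}2N\eps^2}.
\]
\end{theorem}

Outside the logarithmic cases, the condition reads $N\ge N_0\,\eps^{-\kappa}$. When $p=1$,
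or when $p\le2$ and $d>2p$, the theorem follows from the known estimates above, and these
cases are included for completeness. The next result shows that $r_N$ is optimal for every
$d$ and $p$.

\begin{theorem}\label{thmopt}
Let $d\ge1$, $p\ge1$ and $\lambda>0$.

(i) For each $N\ge1$ there is a compactly supported $\mu\in\PP(\R^d)$ satisfying
$T_p(\lambda)$ and such that
\[ \pp\bigl[W_p(\hm,\mu)>c\,r_N/\sqrt\lambda\bigr]\ge c. \]

(ii) If $d\le D$, in particular if $p\le2$, there is a single compactly supported $\mu$
satisfying $T_p(\lambda)$ and such that
$\ee\,\WN^p\ge c\,\lambda^{-p/2}N^{-p/\kappa}(\log2N)^{-2}$ for all $N\ge1$.
\end{theorem}

\begin{remark}
Unless $d=p=1$, we have $Nr_N^2\to\infty$. By (i), the order of the threshold then cannot be
lowered even if $\lambda'$ is replaced by an arbitrarily small positive number. By (ii), if
$d\le D$, no exponent $\kappa'\in[2,\kappa)$ is admissible even if $N_0$ may depend on $\mu$
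in an arbitrary way. Indeed, integrating the tail bound would give
$\ee\,\WN^p=O(N^{-p/\kappa'})$.
\end{remark}

\subsection{The critical dimension}

One ingredient of Theorem~\ref{thmmain} needs no transportation inequality. It answers the
question raised after \cite[Theorem 1]{FG}: if $p>1$, no logarithm is needed at all.

\begin{theorem}\label{thmcrit}
Let $d\ge3$, $p=d/2$ and $q>2p$. For every $\mu\in\PP(\R^d)$ and $N\ge1$,
\[ \ee\,W_p(\hm,\mu)^p\le C(d,q)\,M_q(\mu)^{p/q}\,N^{-1/2}. \]
\end{theorem}

The order $N^{-1/2}$ is attained by the uniform measure on a cube.

\subsection{Strategy and plan}

Section~\ref{secpot} attaches to a Kantorovich potential a Lipschitz function $s$, which plays
the role of a local transport length. It also relates $T_p$ to a Sobolev inequality.

Theorem~\ref{thmcrit} is proved in Section~\ref{seccrit}. In the dyadic method of
\cite{DSS,FG}, each of $\log N$ scales costs $N^{-1/2}$. We show that this price has to be paid
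only where $\mu$ has holes, and that the contributions of the holes form a telescopic sum.

In Section~\ref{secmom} we bound $e_N$. If $d\ge2$, space is cut into cells; the transportation
inequality handles the exchange of mass between cells, and the moment bounds are used inside
each cell. Section~\ref{secconc} provides a substitute for \eqref{tens} when $p>2$. The extremal
measures are built in Section~\ref{secex}, and Section~\ref{secend} completes the proofs.

\subsection{Remarks and further developments}

Our rates are worst-case rates, and particular measures may converge faster. On the line, Bobkov
and Ledoux \cite{BL19} give precise bounds in terms of the density, including the order
$\log N/N$ for $\ee\,W_2^2$ in the log-concave case. We have not tried to optimize the dependence
of the constants on $d$ and $p$. Nor do we decide whether the rate for $p=2$ improves under a
logarithmic Sobolev inequality.

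\section{Estimates on dual potentials}\label{secpot}

In this section $p>1$. For a locally Lipschitz map $u$, scalar or vector-valued, we set
$|\nabla u|(y):=\limsup_{x\to y}|u(x)-u(y)|/|x-y|$.

\subsection{Regularization}

We regularize by the Hopf--Lax formula, whose use for transportation inequalities goes back
to \cite{BGL}.

\begin{lemma}\label{lempot}
Let $E\subset\R^d$ be compact, $\mu,\nu\in\PP(E)$, $w:=W_p(\nu,\mu)$ and $\eta\in(0,1]$. There
are a function $u$ on $\R^d$ with $\int u\,d\mu=0$, a $1$-Lipschitz function $s\ge0$ on $\R^d$
and a number $G$ such that, with $C=C(p,\eta)$:
\begin{itemize}
\item[(a)] $|u(x)-u(y)|\le C|x-y|\,(s(y)+|x-y|)^{p-1}$ for all $x,y$, so that
$|\nabla u|\le Cs^{p-1}$;
\item[(b)] $\int s^p\,d\mu\le G\le Cw^p$;
\item[(c)] $\int u\,d\nu\ge G+w^p$;
\item[(d)] for all $\nu'\in\PP(E)$, with $w':=W_p(\nu',\mu)$,
\[ \int u\,d\nu'\le G+(1+\eta)\,w'^{\,p},\qquad
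\Bigl|\int u\,d\nu'\Bigr|\le Cw'(w+w')^{p-1}. \]
\end{itemize}
\end{lemma}

We take $\eta=1$ everywhere except in Section~\ref{secconc}.

\begin{proof}
By Kantorovich duality there are continuous functions $\phi,\psi$ on $E$ with
$\phi(x)-\psi(y)\le|x-y|^p$ and $w^p=\int\phi\,d\nu-\int\psi\,d\mu$. Fix $L=L(p,\eta)\ge2$ such
that $(\alpha+\beta)^p\le L\alpha^p+(1+\eta)\beta^p$ for all $\alpha,\beta\ge0$, and let
\[ u(z):=\max_{x\in E}\bigl(\phi(x)-L|x-z|^p\bigr)\qquad(z\in\R^d). \]
Adding a constant to $\phi$ and $\psi$, we assume $\int u\,d\mu=0$, and we set
$G:=\int\psi\,d\mu$. Since $u\ge\phi$ on $E$, (c) holds. The choice of $L$ gives
$u(z)-\psi(y)\le(1+\eta)|z-y|^p$ for $y\in E$, whence the first part of (d).

Let $x_z$ be a maximizer for $u(z)$ and $t(z):=|x_z-z|$. For $y\in E$ we have
$\psi(y)-u(y)\ge(L-1)t(y)^p$, so $g:=(\psi-u)^{1/p}$ is well defined and $g\ge t$ on $E$. Let
$z\in\R^d$, $y\in E$ and $\rho:=|y-z|$. Using $x_y$ as a competitor for $u(z)$, we get
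$u(z)\ge u(y)-L(g(y)+\rho)^p$. Therefore
\[
L\,t(z)^p=\phi(x_z)-u(z)\le(t(z)+\rho)^p+\psi(y)-u(z)
\le(t(z)+\rho)^p+g(y)^p+L(g(y)+\rho)^p.
\]
Taking $p$-th roots, $(L^{1/p}-1)\,t(z)\le(L^{1/p}+1)(g(y)+\rho)$. Thus $t\le Cs$, where
\[ s(z):=\min_{y\in E}\bigl(g(y)+|y-z|\bigr). \]
This function is $1$-Lipschitz, and $\int s^p\,d\mu\le\int g^p\,d\mu=G$. For all $z,z'$,
\[ u(z)-u(z')\le L\bigl((t(z)+|z-z'|)^p-t(z)^p\bigr)\le C|z-z'|\,(s(z)+|z-z'|)^{p-1}. \]
Exchanging $z$ and $z'$ and using the Lipschitz bound on $s$, we obtain (a).

Integrate (a) against an optimal coupling of $\nu'$ and $\mu$. By H\"older's inequality,
$|\int u\,d\nu'|\le Cw'(G^{1/p}+w')^{p-1}$. For $\nu'=\nu$, this and (c) give $G\le Cw^p$, which
completes the proof of (b) and (d).
\end{proof}

\subsection{Sobolev inequalities}

We say that $\mu$ satisfies $S_p(A)$ if
\[ \Bigl\|u-\int u\,d\mu\Bigr\|_2\le A\,\|\nabla u\|_{p'} \]
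for all bounded Lipschitz $u$. If $\mu$ has compact support, the inequality extends to locally
Lipschitz functions. It implies
\begin{equation}\label{half}
\|v\|_2\le\sqrt2\,A\,\|\one_{\{v>0\}}\nabla v\|_{p'}
\qquad\text{if $v\ge0$ and $\mu[v>0]\le1/2$.}
\end{equation}
Indeed, the variance of such a function is at least $\|v\|_2^2/2$; apply this to $(v-\delta)_+$
and let $\delta\to0$. In the rest of this section, constants may depend on $A$.

The next lemma is the linearization argument of Otto and Villani \cite{OV}.

\begin{lemma}\label{lemlin}
$T_p(1)$ implies $S_p(\sqrt2)$.
\end{lemma}

\begin{proof}
Let $\int u\,d\mu=0$ and $\nu:=(1+\tau u)\mu$, with $\tau>0$ small. Then
$H(\nu|\mu)\le\tau^2\|u\|_2^2$, so $w:=W_p(\nu,\mu)\le\sqrt2\,\tau\|u\|_2$. Let
$L_\rho(y):=\sup_{0<|x-y|\le\rho}|u(x)-u(y)|/|x-y|$. Using an optimal coupling,
\[ \tau\|u\|_2^2=\int u\,d(\nu-\mu)\le\|L_\rho\|_{p'}\,w+2\sup|u|\,(w/\rho)^p. \]
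Divide by $\tau$, then let $\tau\to0$, and finally let $\rho\to0$.
\end{proof}

For $p>2$, De Giorgi's iteration gives the usual lower bound on the mass of balls.

\begin{lemma}\label{lemmass}
Let $p>2$ and let $\mu$ satisfy $S_p(A)$. Then its support $E$ has diameter at most $C$, and
$\mu[B(x,\rho)]>\min(1/2,c\rho^D)$ for all $x\in E$ and $\rho>0$.
\end{lemma}

\begin{proof}
Define $c$ by $32A^2c^{2/D}=2^{-D}$, and suppose that the bound fails at $(x,\rho)$. Let
$\rho_k:=\rho(1+2^{-k})/2$ and $m_k:=\mu[B(x,\rho_k)]$. Since $2/p'=1+2/D$, inequality
\eqref{half} for $v=(\rho_k-|\cdot-x|)_+$ gives
\[ m_{k+1}\le32A^2\,4^k\rho^{-2}\,m_k^{1+2/D}. \]
By induction $m_k\le2^{-kD}c\rho^D$. Hence $\mu[B(x,\rho/2)]=0$, a contradiction. Finally, if
$c\rho^D=1/2$, any two balls of radius $\rho$ centered in $E$ must meet.
\end{proof}

Under the same assumptions, averaging over a ball gives, for $x\in E$ and $\rho\le C$,
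\begin{equation}\label{point}
|f(x)|\le\sup_{y\in E\cap B(x,\rho)}|f(x)-f(y)|+C\rho^{-D/2}\|f\|_2.
\end{equation}

\begin{lemma}\label{lemsize}
Let $\mu$ satisfy $S_p(A)$ and have support $E$. If $p\le2$, assume $E\subset[0,1]^d$. Then, in
Lemma~\ref{lempot}, if $w>0$,
\[ \|u\|_2\le Cw^{p-1},\qquad\sup_E|u|\le Cw^{p-2}. \]
If $p>2$, then also $\sup_Es\le Cw^{2/D}$.
\end{lemma}

\begin{proof}
The first bound follows from $S_p(A)$, (a) and (b). Next, $w\le\diam E\le C$, and
$s\le\|s\|_p+\diam E\le C$ on $E$. If $p\le2$, (a) then gives $\sup_E|u|\le C\le Cw^{p-2}$.

Let $p>2$ and $x\in E$. Since $s\ge s(x)/2$ on $B(x,s(x)/2)$, Lemma~\ref{lemmass} and (b) give
$s(x)^{p+D}\le Cw^p$, that is, $s(x)\le Cw^{2/D}$. Now apply \eqref{point} and (a) with
$\rho=w^{2/D}$. Both terms are at most $Cw^{p-2}$, because $\rho^p=w^{p-2}$ and $\rho^{D/2}=w$.
\end{proof}

We deduce a converse to Lemma~\ref{lemlin}. For $p=2$, splitting the density in this way is an
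idea of Cattiaux and Guillin \cite{CG}.

\begin{proposition}\label{propconv}
If $\mu\in\PP([0,1]^d)$ satisfies $S_p(A)$, then it satisfies $T_p(c)$, with $c=c(d,p,A)$.
\end{proposition}

\begin{proof}
Let $\nu=(1+\xi)\mu\ne\mu$ and $w=W_p(\nu,\mu)$. We have
\[ H:=H(\nu|\mu)=\int\bigl((1+\xi)\log(1+\xi)-\xi\bigr)d\mu\ge c\int\min(\xi^2,|\xi|)\,d\mu. \]
By Lemmas~\ref{lempot} and~\ref{lemsize},
\[
w^p\le\int u\xi\,d\mu\le\|u\|_2\|\xi\one_{|\xi|\le1}\|_2+\|u\|_\infty\|\xi\one_{\xi>1}\|_1
\le C\bigl(w^{p-1}\sqrt H+w^{p-2}H\bigr).
\]
Hence $w\le C\sqrt H$.
\end{proof}

\section{The critical dimension}\label{seccrit}

\subsection{Proof of Theorem~\ref{thmcrit} on a cube}\label{subcube}

Let $d=2p\ge3$ and $\mu\in\PP([0,1)^d)$. We prove in four steps that $\ee\,\WN^p\le CN^{-1/2}$.

Here $P,Q,R$ denote half-open dyadic subcubes of $[0,1)^d$. We write $\ell_P$ for the side of $P$,
$|P|$ for its volume, $\langle g\rangle_P$ for the Lebesgue average of $g$ on $P$, and
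\[ f_P:=\frac{\mu[P]}{|P|},\qquad
\delta_P:=\sum_{Q\text{ child of }P}\bigl|\hm[Q]-\mu[Q]\bigr|. \]
The cube $P$ is \emph{heavy} if $N\mu[P]\ge1$, and \emph{light} otherwise. By \eqref{bern},
\begin{equation}\label{deltaP}
(\ee\,\delta_P^p)^{1/p}\le C\sqrt{\mu[P]/N}\qquad\text{if $P$ is heavy.}
\end{equation}
The set of \emph{holes} of $P$ is $\HH(P):=\{R\subset P;\ f_R<f_P/2\}$.

\medskip
{\bf Step 1: Dyadic expansion.} Apply Lemma~\ref{lempot} with $\nu=\hm$, and let $v:=u+s^p/2$.
Then $|\nabla v|\le Cs^{p-1}$ and, by (b) and (c),
\[ \WN^p\le\int v\,d(\hm-\mu)-\frac12\int s^p\,d(\hm+\mu). \]
The dyadic averages of $v$ converge uniformly to $v$, so the first integral equals
\[ \sum_P\sum_{Q\text{ child of }P}
\bigl(\langle v\rangle_Q-\langle v\rangle_P\bigr)\bigl(\hm[Q]-\mu[Q]\bigr). \]
By the $L^1$ Poincar\'e inequality on $P$,
\begin{equation}\label{expan}
\WN^p\le C\sum_P\ell_P\,\delta_P\,\langle s^{p-1}\rangle_P-\frac12\int s^p\,d(\hm+\mu).
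\end{equation}

{\bf Step 2: From Lebesgue averages to $\mu$-averages.} We claim that, if $\mu[P]>0$,
\begin{equation}\label{aver}
\langle s^{p-1}\rangle_P\le\frac C{\mu[P]}\int_Ps^{p-1}d\mu
+\frac C{|P|}\sum_{R\in\HH(P)}|R|\,\ell_R^{p-1}.
\end{equation}
Consider the maximal cubes $Q\subset P$ having a child in $\HH(P)$. They are disjoint. By
maximality none of them is a hole, so $f_Q\ge f_P/2$. As $s$ is $1$-Lipschitz,
\[ \int_Qs^{p-1}dx\le|Q|\bigl(\inf_Qs+\sqrt d\,\ell_Q\bigr)^{p-1}
\le\frac C{f_P}\int_Qs^{p-1}d\mu+C|Q|\,\ell_Q^{p-1}. \]
The last term is at most $C|R|\ell_R^{p-1}$ for a child $R\in\HH(P)$ of $Q$. A point of $P$ outside
these cubes lies in no hole. By Lebesgue's differentiation theorem, $\mu\ge(f_P/2)\,dx$ on the set
of such points. Adding up the contributions proves \eqref{aver}.

We use \eqref{aver} for heavy cubes. For light cubes we only use $\delta_P\le(\hm+\mu)[P]$, and
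$\langle s^{p-1}\rangle_P\le(s(x)+\sqrt d\,\ell_P)^{p-1}$ for all $x\in P$. Set
\[
Y(x):=\sum_{P\ni x,\ \rm light}\ell_P,\qquad
Z(x):=\sum_{P\ni x,\ \rm heavy}\frac{\ell_P\delta_P}{\mu[P]},\qquad
\Gamma:=\sum_{P\ \rm heavy}\frac{\ell_P\delta_P}{|P|}\sum_{R\in\HH(P)}|R|\,\ell_R^{p-1}.
\]
The sum in \eqref{expan} is at most
\[ C\int Y(s+Y)^{p-1}d(\hm+\mu)+C\int Zs^{p-1}d\mu+C\Gamma. \]
By Young's inequality, the negative term in \eqref{expan} absorbs all occurrences of $s$. Since $Y$
is deterministic, we obtain
\begin{equation}\label{three}
\ee\,\WN^p\le C\int(Y^p+\ee Z^p)\,d\mu+C\,\ee\,\Gamma.
\end{equation}

{\bf Step 3: The terms $Y$ and $Z$.} Let $m(x):=\inf_{P\ni x}f_P$ and $h:=(Nm)^{-1/d}$. The set
$\{m<t\}$ is a disjoint union of cubes with $f_P<t$, so $\mu[m<t]\le t$. Since $p/d=1/2$,
\[ \int h^p\,d\mu=N^{-1/2}\int m^{-1/2}\,d\mu\le2N^{-1/2}. \]
If $x\in P$, then $N\mu[P]\ge(\ell_P/h(x))^d$. Light cubes containing $x$ thus have side less than
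$h(x)$, and $Y\le2h$. By \eqref{deltaP} and $d>2$,
\[ (\ee Z(x)^p)^{1/p}\le C\sum_{n\ge0}2^{-n}\min\bigl(1,(2^nh(x))^{d/2}\bigr)\le Ch(x). \]
The integral in \eqref{three} is therefore at most $CN^{-1/2}$.

\medskip
{\bf Step 4: Counting the holes.} By \eqref{deltaP} and $d=2p$,
\[
\ee\,\Gamma\le\frac C{\sqrt N}\sum_{k\ge1}2^{-k(p-1)}\,\Sigma_k,\qquad
\Sigma_k:=\sum_P\ \sum_{R\in\HH(P),\ \ell_R=2^{-k}\ell_P}|R|\sqrt{f_P}.
\]
If $f_P>0$ and $R$ runs over all subcubes of $P$ of side $2^{-k}\ell_P$, then
\[ |P|\sqrt{f_P}-\sum_R|R|\sqrt{f_R}=\sum_R|R|\,\frac{(\sqrt{f_P}-\sqrt{f_R})^2}{2\sqrt{f_P}}, \]
and each hole contributes at least $c|R|\sqrt{f_P}$ to the right-hand side. The numbers
$a_n:=\sum_{\ell_P=2^{-n}}|P|\sqrt{f_P}$ lie in $[0,1]$ by the Cauchy--Schwarz inequality. Hence
\[ \Sigma_k\le C\sum_{n\ge0}(a_n-a_{n+k})\le Ck. \]
Since $p>1$, it follows that $\ee\,\Gamma\le CN^{-1/2}$, as required.

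\subsection{Decomposition into cells}

Let now $d$, $p$ and $\mu$ be arbitrary. Let $\QQ$ be a countable family of disjoint Borel sets
carrying $\mu$, from which null cells are discarded. Denote by $\mu_Q$ and $\hm_Q$ the measures
$\mu$ and $\hm$ conditioned on $Q$, and define
\begin{equation}\label{tilde}
\tm:=\sum_{Q\in\QQ}\hm[Q]\,\mu_Q,\qquad
c_Q:=\ee\bigl(\hm[Q]\,W_p(\hm_Q,\mu_Q)^p\bigr).
\end{equation}
Transporting inside each cell, and using $|x-y|^p\le2^{p-1}(|x|^p+|y|^p)$, we see that
\begin{equation}\label{cell1}
\ee\,W_p(\hm,\tm)^p\le\sum_Qc_Q,\qquad c_Q\le2^p\int_Q|x|^p\,d\mu.
\end{equation}
Let $\Lambda_N:=\sqrt{\log2N}$ if $(d,p)=(2,1)$, and $\Lambda_N:=1$ otherwise. Then
\begin{equation}\label{cell2}
c_Q\le C\Lambda_N(\diam Q)^p\sqrt{\mu[Q]/N}\qquad\text{if }d\le2p.
\end{equation}
Indeed, given $N\hm[Q]=n$, the measure $\hm_Q$ is the empirical measure of $n$ independent points
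with law $\mu_Q$. Apply \eqref{FG}, \eqref{AKT} or Subsection~\ref{subcube}, and then
$\ee\sqrt n\le\sqrt{N\mu[Q]}$.

\subsection{The non-compact case}

As in \cite{BLG,DSS}, we use the annuli $B_0:=[-1,1)^d$ and
$B_k:=[-2^k,2^k)^d\setminus[-2^{k-1},2^{k-1})^d$ as cells. Let $d\le2p<q$. Leaving the common mass
in place gives $W_p(\tm,\mu)^p\le2^{p-1}\int|x|^p\,d|\tm-\mu|$. With \eqref{cell1} and
\eqref{cell2}, this yields
\[ \ee\,\WN^p\le C\Lambda_N\sum_{k\ge0}2^{kp}\sqrt{\mu[B_k]/N}. \]
If $M_q(\mu)=1$, then $\mu[B_k]\le2^{-(k-1)q}$ and the series converges. By scaling,
\begin{equation}\label{general}
\ee\,\WN^p\le C(d,p,q)\,M_q(\mu)^{p/q}\,\Lambda_N\,N^{-1/2}\qquad(d\le2p<q).
\end{equation}
This proves Theorem~\ref{thmcrit}. \qed

\section{Moment estimates}\label{secmom}

The goal of this section is the following bound.

\begin{proposition}\label{propmom}
If $\mu$ satisfies $T_p(1)$, then $e_N\le Cr_N$.
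\end{proposition}

We may assume that $\mu$ is centered. If $p=1$ or $2p\le d\le D$, the result follows from
\eqref{mom}, \eqref{FG} and \eqref{general}. The three subsections below cover the other cases.
It is useful to note that, if $2\le d<\min(2p,D)$,
\begin{equation}\label{defa}
\kappa=p\,\frac{d+2a}{p+a},\qquad\text{where }a:=p'\Bigl(1-\frac dD\Bigr)>0.
\end{equation}

\subsection{The case $d=1$, $p>1$}

By \eqref{mom} we may assume $N\ge4$. Let $F$ be the distribution function of $\mu$, and
$F^{-1}(t):=\inf\{x;\ F(x)\ge t\}$.

We first truncate. Let $\Pi$ be the projection onto $I:=[F^{-1}(1/N),F^{-1}(1-1/N)]$. Since
$\mu[I]\ge1-2/N$, the transportation inequality gives
\[ \Bigl(\int|x-\Pi x|^p\,d\mu\Bigr)^{1/p}\le W_p(\mu_I,\mu)
\le\sqrt{-2\log\mu[I]}\le CN^{-1/2}. \]
Replacing $\mu$ by its image under $\Pi$ thus changes $e_N$ by at most $CN^{-1/2}$. It preserves
$S_p(\sqrt2)$, because $\Pi$ is $1$-Lipschitz. We make this replacement, after which $F$ takes no
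value in $(0,1/N)\cup(1-1/N,1)$.

Let $F_N$ be the distribution function of $\hm$. Lemma~\ref{lempot} and an integration by parts
give
\begin{equation}\label{ipp}
\WN^p\le C\int_{\{0<F<1\}}s^{p-1}|F_N-F|\,dx,\qquad\|s\|_p\le C\,\WN.
\end{equation}
We treat the region $\{1/2\le F<1\}$, the other one being symmetric. It is the union of the
intervals $J_k:=\{2^{-k-1}<1-F\le2^{-k}\}$, $1\le k\le\log_2N$. We discard those with empty interior,
and set
\[ o_k:=\int_{J_k}s^{p-1}dx,\qquad\Delta_k:=\sup_{J_k}|F_N-F|. \]

Given a set $\mathcal K$ of indices, let $J:=\bigcup_{k\in\mathcal K}\overline{J_k}$ and
$v(x):=\int_{-\infty}^x\one_Js^{p-1}$. Then $\mu[v>0]\le1/2$ and
$v^2\ge\sum_{k\in\mathcal K}o_k^2\one_{[\sup J_k,\infty)}$. The half-line $[\sup J_k,\infty)$ has mass
at least $2^{-k-1}$, so \eqref{half} gives
\[ \Bigl(\sum_{k\in\mathcal K}2^{-k}o_k^2\Bigr)^{1/2}\le C\Bigl(\int_Js^p\,d\mu\Bigr)^{1/p'}. \]
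If $p\le2$, take for $\mathcal K$ the set of all indices. If $p>2$, take singletons and add up the
$p'$-th powers; no point belongs to more than two of the $\overline{J_k}$. With $q:=\max(2,p)$ and
$q'$ its conjugate, we find in both cases that $(2^{-k/2}o_k)_k$ has $\ell^{q'}$ norm at most
$C\,\WN^{p-1}$. Hence the contribution of our region to \eqref{ipp} is at most
\[ C\sum_ko_k\Delta_k\le C\,\WN^{p-1}\Bigl(\sum_k(2^{k/2}\Delta_k)^q\Bigr)^{1/q}. \]

We can write $F_N=U_N\circ F$, where $U_N$ is the empirical distribution function of a uniform
sample. Doob's inequality for the reverse martingale $U_N(t)/t-1$ on $[1-2^{-k},1]$, together with
\eqref{bern}, gives $\ee\,\Delta_k^q\le C(2^{-k}/N)^{q/2}$. Adding the two regions and dividing by
$\WN^{p-1}$, we conclude that $\ee\,\WN^q\le CN^{-q/2}\log N$. Thus $e_N\le Cr_N$.

\subsection{The case $1<p\le2$, $2\le d<2p$}

Choose $n=2^L$ with $n\le N^{1/(d+2p')}<2n$. For $0\le k\le L$, cut $[-2^k,2^k)^d$ into
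$2^{(L-k)d}$ equal cubes and intersect them with $B_k$. Together with $\R^d\setminus[-n,n)^d$, these
sets form a partition $\QQ$ with at most $Cn^d$ cells. By $T_p(1)$ and $\log x\le x-1$,
\[ \ee\,W_p(\tm,\mu)^2\le2\,\ee\sum_Q\frac{(\hm[Q]-\mu[Q])^2}{\mu[Q]}
\le\frac{Cn^d}N\le Cn^{-2p'}. \]
By \eqref{cell1} and \eqref{mom}, the unbounded cell has $c_Q\le Cn^{-pp'}$. By \eqref{cell2}, the
Cauchy--Schwarz inequality and \eqref{mom}, the sum of the other $c_Q$ is at most
\[ C\sum_{k=0}^L2^{(2k-L)p}\,2^{(L-k)d/2}\sqrt{\frac{\mu[B_k]}N}
\le Cn^{-p}\sqrt{\frac{n^d}N}\le Cn^{-p-p'}=Cn^{-pp'}. \]
Hence $e_N\le Cn^{-p'}\le CN^{-1/\kappa}$.

\subsection{The case $p>2$, $d\ge2$}

For a partition with $M$ cells, the entropy argument above gives the order $\sqrt{M/N}$ for
$W_p(\tm,\mu)$. When $p>2$ one can do better.

\begin{lemma}\label{lemcoarse}
Let $p>2$ and let $\mu$ satisfy $T_p(1)$. If $\QQ$ has $M$ cells, each of mass at least $c/N$, then
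$(\ee\,W_p(\tm,\mu)^p)^{1/p}\le CM^{1/p}N^{-1/2}$.
\end{lemma}

\begin{proof}
As in $K$-convexity arguments, we keep only the part of the potential which is linear in the noise.
Let $\chi_Q:=\one_Q/\sqrt{\mu[Q]}$ and $\zeta_Q:=\sqrt N\int\chi_Q\,d(\hm-\mu)$. The $\chi_Q$ are
orthonormal, have disjoint supports and are bounded by $C\sqrt N$. So \eqref{bern} gives
\begin{equation}\label{zeta}
\ee\,|\theta\cdot\zeta|^p\le C\qquad\text{for every unit vector }\theta\in\R^M.
\end{equation}
The measure $\tm$ takes finitely many values. For each of them, Lemma~\ref{lempot} provides a pair
$(u,s)$; recall that $\mu$ has compact support by Lemma~\ref{lemmass}. Set
\[ \bar w:=(\ee\,W_p(\tm,\mu)^p)^{1/p},\qquad\bar s(x):=(\ee\,s(x)^p)^{1/p},\qquad
U(x):=\ee\,[u(x)\,\zeta]\in\R^M. \]
Then $\int U\,d\mu=0$, and $\|\bar s\|_p\le C\bar w$ by (b). By \eqref{zeta}, H\"older's inequality
and (a),
\[ |U(x)-U(y)|\le C\bigl(\ee|u(x)-u(y)|^{p'}\bigr)^{1/p'}\le C|x-y|\,(\bar s(y)+|x-y|)^{p-1}. \]
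Thus $\|\nabla U\|_{p'}\le C\bar w^{p-1}$. By (c) and Corollary~\ref{cortrace} in the Appendix,
\[ \bar w^p\le\ee\int u\,d(\tm-\mu)=\frac1{\sqrt N}\sum_Q\int U_Q\,\chi_Q\,d\mu
\le C\,\frac{M^{1/p}}{\sqrt N}\,\bar w^{p-1}.\qedhere \]
\end{proof}

Given $h\in[N^{-1/D},1]$, choose a maximal $h$-separated subset of the support of $\mu$, and let
$\QQ$ be an associated Voronoi partition of the support. Its cells have diameter at most $2h$. By
Lemma~\ref{lemmass} they have mass at least $ch^D\ge c/N$, and $M\le Ch^{-\min(d,D)}$.

If $d\ge D$, take $h=N^{-1/D}$. Then $M\le CN$ and
\[ e_N\le2h+CN^{1/p-1/2}\le CN^{-1/D}. \]

If $d<\min(2p,D)$, take $h=N^{-1/(d+2a)}$. This is allowed because $2a=(2-p')(D-d)\le D-d$. Now
$(Nh^d)^{-1/2}=h^a$, so \eqref{cell1}, \eqref{cell2} and Lemma~\ref{lemcoarse} give
\[ e_N\le Ch\,(M/N)^{1/(2p)}+CM^{1/p}N^{-1/2}\le Ch^{1+a/p}+Ch^{a+d/D}. \]
Both exponents equal $(p+a)/p$, and $e_N\le CN^{-1/\kappa}$ by \eqref{defa}. The proof of
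Proposition~\ref{propmom} is complete. \qed

\section{Concentration estimates}\label{secconc}

\begin{proposition}\label{propconc}
Let $\mu$ satisfy $T_p(1)$ and let $\lambda'<1$. There is $K=K(d,p,\lambda')$ such that \eqref{goal}
holds whenever $\eps\ge K(e_N+N^{-1/2})$.
\end{proposition}

\begin{proof}
For $p\le2$ this follows from \eqref{tens}. Let $p>2$, and let $E$ be the support of $\mu$. We may
assume $K\ge1$ and $\eps<\diam E\le C$. Fix $\eta\in(0,1/4)$ so small that
\[ \lambda_1:=\Bigl(\frac{1-2\eta}{1+\eta}\Bigr)^{2/p}>\lambda'+2\eta. \]
Constants may depend on $\eta$, but not on $K$.

\medskip
{\bf Step 1: Reduction to half-spaces.} For each $\nu\in\PP(E)$ with $W_p(\nu,\mu)=\eps$, apply
Lemma~\ref{lempot} and set $(f,\gamma):=\eps^{2-p}(u|_E,G)$. Let $\FF$ be the set of these pairs; we
also write $f\in\FF$. By (a) and Lemma~\ref{lemsize}, each $f\in\FF$ is centered and satisfies, for
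$\tau\le1$,
\begin{equation}\label{F1}
\|f\|_2\le C\eps,\qquad|f|\le C,\qquad
|f(x)-f(y)|\le C\tau\ \text{ if }|x-y|\le\tau\eps^{2/D}.
\end{equation}
If $\WN>\eps$, some measure on the segment between $\mu$ and $\hm$ is at distance exactly $\eps$ from
$\mu$. Hence, by (c),
\begin{equation}\label{F2}
\WN>\eps\quad\Longrightarrow\quad\int f\,d\hm\ge\gamma+\eps^2\ \text{ for some }(f,\gamma)\in\FF.
\end{equation}
For a fixed pair, the first part of (d), $T_p(1)$ and \eqref{sanov} give
\begin{equation}\label{F3}
\pp\Bigl[\int f\,d\hm\ge\gamma+(1-2\eta)\eps^2\Bigr]\le e^{-\lambda_1N\eps^2/2}.
\end{equation}
Finally, let $\|\sigma\|_\FF:=\sup_{f\in\FF}|\int f\,d\sigma|$ for signed measures $\sigma$. The second
part of (d) gives
\begin{equation}\label{F4}
\ee\,\|\hm-\mu\|_\FF\le C(\eps\,e_N+\eps^{2-p}e_N^p)\le C\eps^2/K.
\end{equation}

{\bf Step 2: Metric entropy of $\FF$.} Let $\beta>0$, and let $f_1,\dots,f_J\in\FF$ satisfy
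$\|f_i-f_j\|_2\ge\beta\eps$ for $i\ne j$. We claim that, if $K$ is large enough in terms of $\beta$,
\begin{equation}\label{pack}
J\le4\,e^{\eta N\eps^2}.
\end{equation}
This is a Sudakov-type bound, which we prove by a testing argument in the manner of Fano. By
\eqref{F1} there is a constant $\alpha>0$ such that $\alpha|f|\le1$ and
$\alpha^2\|f\|_2^2\le\eta\eps^2$ on $\FF$. Both $\mu_j:=(1+\alpha f_j)\mu$ and $2\mu-\mu_j$ are then
probability measures, and for $i\ne j$
\[ \|\mu_i-\mu_j\|_\FF\ge\frac12\int(f_i-f_j)\,d(\mu_i-\mu_j)\ge\frac{\alpha\beta^2\eps^2}2. \]
So the events $\Omega_j:=\{\|\hm-\mu_j\|_\FF<\alpha\beta^2\eps^2/4\}\subset E^N$ are disjoint.

A sample of $\mu$ can be obtained by drawing a sample $Y$ of $\mu_j$ and replacing each point, with
probability $1/2$, by an independent point with law $2\mu-\mu_j$. If $\widehat\nu$ is the empirical
measure of $Y$, then $\ee[\hm-\mu\,|\,Y]=(\widehat\nu-\mu_j)/2$. By Jensen's inequality and
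\eqref{F4}, $\ee\|\widehat\nu-\mu_j\|_\FF\le C\eps^2/K$. For large $K$, Markov's inequality gives
$\mu_j^{\otimes N}[\Omega_j]\ge1/2$. By the Cauchy--Schwarz inequality,
\[ \frac14\le\mu^{\otimes N}[\Omega_j]\,\bigl(1+\alpha^2\|f_j\|_2^2\bigr)^N
\le\mu^{\otimes N}[\Omega_j]\,e^{\eta N\eps^2}. \]
Summing over $j$ proves \eqref{pack}.

\medskip
{\bf Step 3: Choice of the parameters.} Let $\tau\in(0,1]$ and $\beta:=\tau^{1+D/2}$. By Step 2, $\FF$
splits into at most $4e^{\eta N\eps^2}$ classes of diameter at most $2\beta\eps$ in $L^2(\mu)$. If $f$
and $g$ are in the same class, then $\|f-g\|_2\le2\tau\eps$. Also $|f-g|\le C\tau$, by \eqref{F1} and
\eqref{point} with $\rho=\tau\eps^{2/D}$.

Let $Z$ be the supremum of $\int(f-g)\,d\hm$ over all such $f,g$. By \eqref{F4} and \eqref{tal} with
$t=N\eps^2$, we have $Z\le C(K^{-1}+\tau)\eps^2$ outside an event of probability at most
$e^{-N\eps^2}$. Choose first $\tau$ small and then $K$ large, so that this bound is at most
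$\eta\eps^2$ and \eqref{pack} holds.

In each class, select a pair $(f_j,\gamma_j)$ such that $\gamma_j$ exceeds the infimum of $\gamma$
over the class by at most $\eta\eps^2$. If $\WN>\eps$ and $Z\le\eta\eps^2$, then \eqref{F2} gives
$\int f_j\,d\hm\ge\gamma_j+(1-2\eta)\eps^2$ for some $j$. By \eqref{F3},
\[ \pp[\WN>\eps]\le e^{-N\eps^2}+4\,e^{-(\lambda_1-2\eta)N\eps^2/2}. \]
Since $N\eps^2\ge K^2$ and $\lambda_1-2\eta>\lambda'$, this is at most $e^{-\lambda'N\eps^2/2}$ when
$K$ is large.
\end{proof}

\section{Extremal measures}\label{secex}

\begin{proposition}\label{propex}
For each $N\ge1$ there is $\mu\in\PP([0,1]^d)$ satisfying $T_p(c)$ with $e_N\ge c\,r_N$.
\end{proposition}

For $p>1$ it suffices, by Proposition~\ref{propconv}, to check $S_p(C)$ instead of $T_p(c)$. We shall
use the following observation:
\begin{equation}\label{quant}
\text{if all balls of radius $\rho$ have mass at most $\tfrac1{2N}$, then }\WN^p\ge\rho^p/2.
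\end{equation}

\subsection{The cube}\label{subunif}

If $p>1$ and $d\le D$, the uniform measure on $[0,1]^d$ satisfies $S_p(C)$ by the classical
Sobolev--Poincar\'e inequality, since $1/p'-1/d\le1/2$. In particular it satisfies $T_2(c)$, hence
$T_1(c)$. It has $e_N\ge cN^{-1/d}$ by \eqref{quant}, and $e_N\ge cN^{-1/2}$ by comparison of
barycenters. Together with \cite{AKT}, this proves the proposition if $p=1$ or $2p\le d\le D$.

The uniform measure on a segment takes care of any bounded range of $N$. From now on, $p>1$ and $N$
is large.

\subsection{A perforated cube: $2\le d<\min(2p,D)$}\label{subperf}

The example is a double porosity medium \cite{ADH}: many small cores are joined to a well-connected
background through moats of low density.

Call $[2/5,3/5]^d$ the \emph{core} of the unit cube, $[1/5,4/5]^d\setminus[2/5,3/5]^d$ its
\emph{moat}, and $(0,1)^d\setminus[1/5,4/5]^d$ its \emph{frame}. The same words apply to any cube by
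scaling. Let $\QQ$ be a family of disjoint dyadic subcubes of $[0,1)^d$, and let $a$ be as in
\eqref{defa}. Consider the density equal to $\ell_Q^a$ on the moat of each $Q\in\QQ$, and to $1$
elsewhere in $[0,1]^d$. Its integral lies in $[1/2,1]$. Let $\mu$ be the normalized measure.

\medskip
{\bf The inequality $S_p(C)$.} We use the extension method of \cite{CSJP}. Since $d\ge2$, a frame is a
connected Lipschitz domain. Given a Lipschitz function $u$, we can therefore modify it on the core and
moat of each $Q\in\QQ$ to obtain $\widetilde u\in W^{1,p'}$ with
\[ \int_Q|\nabla\widetilde u|^{p'}dx\le C\int_{\text{frame of }Q}|\nabla u|^{p'}dx. \]
(Apply an extension operator to $u$ minus its mean on the frame. The constant is scale invariant.) In
particular $\int|\nabla\widetilde u|^{p'}dx\le C\|\nabla u\|_{p'}^{p'}$.

Let $q:=\max(2,p')$, so that $1/p'-1/q=1/D$. By the Sobolev--Poincar\'e inequality, $\widetilde u$ is
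within $C\|\nabla u\|_{p'}$ of a constant in $L^q(dx)$. Next, $u-\widetilde u$ vanishes on the frames
and outside the cubes of $\QQ$. The rescaled Sobolev inequality and $q\ge p'$ give
\[
\|u-\widetilde u\|_{L^q(dx)}^{p'}\le\sum_Q\|u-\widetilde u\|_{L^q(Q,dx)}^{p'}
\le C\sum_Q\ell_Q^a\int_Q|\nabla(u-\widetilde u)|^{p'}dx\le C\|\nabla u\|_{p'}^{p'}.
\]
Since $\mu\le2\,dx$ and $q\ge2$, $S_p(C)$ follows, with $C$ independent of $\QQ$.

\medskip
{\bf The lower bound.} Suppose that the cubes of side $h$ in $\QQ$ have total volume $v$. Let $I$ and
$S$ be the core and moat of one of them. In any coupling of $\hm$ and $\mu$, a mass at least
$(\hm[I]-\mu[I])_+-\mu[S]$ goes from $I$ to the complement of $I\cup S$, and travels a distance at
least $h/5$. Now $\mu[S]\le2h^{d+a}$. If $Nh^d\ge5^d$, the second and fourth moments of the binomial
law give $\ee(\hm[I]-\mu[I])_+\ge c_0\sqrt{h^d/N}$. Summing over the $vh^{-d}$ cubes,
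\[ \ee\,\WN^p\ge v\,(h/5)^p\bigl(c_0(Nh^d)^{-1/2}-2h^a\bigr). \]
Let $h=h_N$ be the largest power of $1/2$ such that $3h^a\le c_0(Nh^d)^{-1/2}$. Then
$h\asymp N^{-1/(d+2a)}$, so $Nh^d\to\infty$, and by \eqref{defa}
\begin{equation}\label{perf}
\ee\,\WN^p\ge c\,v\,h^{p+a}\ge c\,v\,N^{-p/\kappa}.
\end{equation}
It remains to take for $\QQ$ the family of all dyadic cubes of side $h_N$, for which $v=1$.

\subsection{A grid: $d\ge D$}

Let $n\ge1$ and $h:=n^{-d/D}\le1/n$. Let $\mu$ be the normalized length measure on the edges of the
lattice $\{0,h,\dots,nh\}^d$. If $o_e$ is the oscillation of a Lipschitz function $u$ on the edge $e$,
H\"older's inequality gives
\[ \Theta:=\Bigl(\sum_eo_e^{p'}\Bigr)^{1/p'}\le Ch\,n^{d/p'}\|\nabla u\|_{p'}. \]
Define $q$ by $1/q=1/p'-1/d$, so that $q\le2$. Apply the Sobolev--Poincar\'e inequality with exponents
$(q,p')$, which is scale invariant, to the piecewise multilinear interpolation of $u$. It provides a
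number $b$ with $\sum_x|u(x)-b|^q\le C\Theta^q$, the sum being over the vertices. As $q\le2$ and
$p'\le2$,
\[ \|u-b\|_2\le Cn^{-d/2}\Bigl(\sum_x|u(x)-b|^2+\sum_eo_e^2\Bigr)^{1/2}
\le Cn^{-d/2}\Theta\le Ch\,n^{d/D}\|\nabla u\|_{p'}. \]
This is $S_p(C)$. Balls of radius $h$ have mass at most $Cn^{-d}$. So \eqref{quant} applies with
$\rho=h$ for some $n\asymp N^{1/d}$, and $e_N\ge cN^{-1/D}$.

\subsection{A chain of bottlenecks: $d=1$}

Set
\[ L:=\Bigl\lfloor\frac{\log_2N}{4p'}\Bigr\rfloor,\qquad\tau:=L^{-(1/p-1/2)_+},\qquad
\ell_k:=\frac\tau8\,2^{-k/2},\qquad m_k:=2^{-kp'}. \]
Starting from $0$, place consecutive intervals $I_0,S_1,I_1,\dots,S_L,I_L$, with
$|I_k|=|S_k|=\ell_k$. They fit in $[0,1]$. Spread the mass $2^{-k}$ uniformly on $I_k$, and the mass
$m_k$ uniformly on $S_k$. The total mass lies in $[1,3]$. Let $\mu$ be the normalized measure.

Let $J_0:=I_0$, $J_k:=S_k\cup I_k$ and $b_k:=\|u'\one_{J_k}\|_{p'}$. The density of $\mu$ on $J_k$ is at
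least $m_k/(3\ell_k)$, so $\int_{J_k}|u'|\,dx\le C\ell_km_k^{-1/p'}b_k\le C\tau2^{k/2}b_k$. By Young's
convolution inequality and the choice of $\tau$,
\[ \|u-u(0)\|_2^2\le C\tau^2\sum_k\Bigl(\sum_{j\le k}2^{(j-k)/2}b_j\Bigr)^2
\le C\tau^2\sum_kb_k^2\le C\Bigl(\sum_kb_k^{p'}\Bigr)^{2/p'}. \]
Hence $S_p(C)$ holds.

With the notation of Section~\ref{secmom},
\[ \WN^p=\int_0^1\bigl|F^{-1}(U_N^{-1}(t))-F^{-1}(t)\bigr|^p\,dt. \]
The interval $F(S_k)$ has length at least $m_k/3\ge N^{-1/4}/3$. On it, $F^{-1}$ has slope at least
$\ell_k/m_k$, and $t(1-t)\asymp2^{-k}$. Let $\delta_k:=(2^{-k}/N)^{1/2}$ and let $t$ lie in the upper
half of $F(S_k)$. For large $N$, $t-\delta_k\in F(S_k)$, and the Berry--Esseen theorem gives
\[ \pp[U_N^{-1}(t)\le t-\delta_k]=\pp[U_N(t-\delta_k)\ge t]\ge c, \]
since $N2^{-k}\ge N^{3/4}$. Therefore
\[ \ee\,\WN^p\ge c\sum_{k=1}^Lm_k\Bigl(\frac{\ell_k\delta_k}{m_k}\Bigr)^p
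\ge c\,L\,\tau^pN^{-p/2}\ge c\,r_N^p. \]
This completes the proof of Proposition~\ref{propex}. \qed

\section{Conclusion}\label{secend}

\subsection{Proof of Theorem~\ref{thmmain}}

By dilation we may assume $\lambda=1$. Since $N^{-1/2}\le Cr_N$, the theorem follows from
Propositions~\ref{propmom} and~\ref{propconc}. \qed

\subsection{Proof of Theorem~\ref{thmopt}}

By dilation it is enough to treat one value $\lambda=c$. The measure of Proposition~\ref{propex} has
$\ee\,\WN^p\ge c\,r_N^p$. Integrating the tail bound of Theorem~\ref{thmmain} gives
$\ee\,\WN^{2p}\le Cr_N^{2p}$. Statement (i) follows from the Paley--Zygmund inequality.

For (ii), the uniform measure of Subsection~\ref{subunif} works if $d=1$ or $\kappa=d$. Otherwise
$2\le d<\min(2p,D)$. In that case, select successively for $k=2,3,\dots$ a family of
$\lceil2^{kd}/k^2\rceil$ dyadic cubes of side $2^{-k}$, disjoint from those already selected. There is
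room for them, since $\sum_{k\ge2}(k^{-2}+2^{-kd})<1$. Let $\mu$ be the measure associated with the
whole collection in Subsection~\ref{subperf}. For every large $N$, \eqref{perf} holds with
$v\ge c(\log N)^{-2}$. The remaining values of $N$ only affect the constant. \qed

\appendix

\section{Gradients of orthonormal families}

In this appendix $p>2$, $\mu$ satisfies $S_p(A)$, and constants may depend on $A$. The result below is
akin to the estimates of Bourgain and Gromov \cite{BoG} on Bernstein widths of Sobolev embeddings. The
construction of disjointly supported test functions from the radial projection of an orthonormal family
comes from Lee, Oveis Gharan and Trevisan \cite{LOT}. We combine it with a stopping rule which avoids
logarithmic losses.

\begin{theorem}\label{thmortho}
Let $V:\R^d\to\R^k$ be locally Lipschitz, with components that are centered and orthonormal in
$L^2(\mu)$. Then $\int|\nabla V|^{p'}d\mu\ge ck$, with $c$ independent of $k$.
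\end{theorem}

\begin{proof}
For $k\le8$, apply $S_p(A)$ to one component. Let $k>8$. Set $\omega:=V/|V|$ on $\{V\ne0\}$, and let $m$
be the image of $|V|^2\mu$ under $\omega$. This is a measure of mass $k$ on the unit sphere. For a unit
vector $\theta$ we have $\int(\theta\cdot z)^2\,dm(z)=1$, and $\theta\cdot z\ge1/2$ for unit vectors
$z\in B(\theta,1)$. Hence $m[B(\theta,1)]\le4$.

Let $b:=\max(D,d+1)$. For a unit vector $\theta$, let $\rho(\theta)$ be the largest
$\rho\in\{1,10^{-1},10^{-2},\dots\}$ such that
\[ m[B(\theta,\rho/10)]>10^{-b}\,m[B(\theta,\rho)]. \]
Such a radius exists for $m$-almost every $\theta$. Indeed, at each point of the exceptional set,
$m[B(\theta,10^{-j})]\le4\cdot10^{-jb}$ for all $j$. The measure $m$ is carried by countably many
Lipschitz images of compact subsets of $\R^d$. Inside each image, the exceptional set is covered by
$O(10^{jd})$ such balls, so it is null because $b>d$.

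By the Vitali covering lemma there are countably many $\theta_i$ such that, with
$\rho_i:=\rho(\theta_i)$, the balls $B(\theta_i,\rho_i/5)$ are disjoint and the balls
$B(\theta_i,\rho_i)$ carry $m$. Let $m_i:=m[B(\theta_i,\rho_i)]$. Then $\sum m_i\ge k$, and the
maximality of $\rho_i$ gives $m_i\le4\rho_i^b\le4$. Define
\[ v_i:=\Bigl(\frac{\rho_i}5|V|-\bigl|V-|V|\theta_i\bigr|\Bigr)_+. \]
The sets $\{v_i>0\}=\omega^{-1}(B(\theta_i,\rho_i/5))$ are disjoint, and $|\nabla v_i|\le3|\nabla V|$.
Moreover,
\[ \|v_i\|_2^2\ge(\rho_i/10)^2\,m[B(\theta_i,\rho_i/10)]\ge c\rho_i^2m_i
\ge c\,m_i^{1+2/b}\ge c\,m_i^{2/p'}, \]
since $m_i\le4$ and $1+2/b\le1+2/D=2/p'$. All indices but at most one satisfy $\mu[v_i>0]\le1/2$. For
them, \eqref{half} gives $cm_i\le\int_{\{v_i>0\}}|\nabla V|^{p'}d\mu$. Summing, we obtain
$\int|\nabla V|^{p'}d\mu\ge c(k-4)\ge ck/2$.
\end{proof}

\begin{corollary}\label{cortrace}
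Let $U:\R^d\to\R^M$ be locally Lipschitz with $\int U\,d\mu=0$, and let $\chi_1,\dots,\chi_M$ be
orthonormal in $L^2(\mu)$. Then
\[ \sum_{i=1}^M\int U_i\,\chi_i\,d\mu\le CM^{1/p}\,\|\nabla U\|_{p'}. \]
\end{corollary}

\begin{proof}
Let $\sigma_1\ge\dots\ge\sigma_M$ be the singular values of the map $\theta\mapsto\theta\cdot U$ from
$\R^M$ to $L^2(\mu)$, and let $\theta_1,\dots,\theta_M$ be associated orthonormal vectors of $\R^M$. The
left-hand side is at most $\sum\sigma_k$. If $\sigma_k>0$, then $V:=(\theta_j\cdot U/\sigma_j)_{j\le k}$
has centered orthonormal components, and $|\nabla V|\le|\nabla U|/\sigma_k$. Theorem~\ref{thmortho} gives
$\sigma_k\le Ck^{-1/p'}\|\nabla U\|_{p'}$. It remains to sum over $k$.
\end{proof}

\end{document}
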